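# Landau-Lifshitz-Bloch equation for classical ferromagnets without the mean-field approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Landau-Lifshitz-Bloch (LLB) equation is derived from the Fokker-Planck equation of a whole system of exchange-coupled classical spins, at any temperature and any coupling $\lambda$ to the bath. For isotropic exchange the contribution of spin correlations obeys an exact inequality, valid for an arbitrary uniform field $\mathbf H(t)$ and any number of spins. For slow motions it confines the transverse kinetic coefficient to $\lambda m^2/q_2\le\lambda_2\le\lambda q_2$, where $m=\langle s_z\rangle$ and $q_2=1-\langle s_x^2\rangle$ are static averages. The upper value is reached at weak coupling. At low temperatures the bounds merge and give $\lambda_2=\lambda[1-WT/J_0+O(T^2)]$, where $W$ is the Watson integral. The mean-field longitudinal rate is shown to be qualitatively wrong for an isotropic three-dimensional ferromagnet: throughout the ordered phase the integral relaxation time is unbounded as $H\to0$.

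## I. Introduction

The Landau-Lifshitz equation conserves the length of the magnetization and therefore cannot describe a ferromagnet with appreciable thermal disorder. Its usual replacement is the Landau-Lifshitz-Bloch (LLB) equation, first obtained by modeling the distribution function of a single classical spin [1]. Garanin [2] showed that no modeling is needed if the field varies slowly. Solving the one-spin Fokker-Planck equation (FPE) at weak coupling $\lambda$ to the bath, he found the "slow" LLB equation. He included exchange through the mean-field approximation (MFA), which gives the transverse coefficient $\lambda_2=\lambda(1-T/J_0)$ and a finite longitudinal relaxation rate below $T_C$. The spin-spin contribution to these coefficients was left in Ref. [2] as the principal unsolved problem.

The equation has since been compared with atomistic simulations [3] and has become a standard tool [4]. Later derivations retain the molecular field [5,6] or truncate a hierarchy of moments [7]. The true equation of state can be inserted phenomenologically [4,8], but this does not determine the damping. The recent rigorous theory of Ref. [9] starts from the mean-field equation. Simulations of spin chains show that interactions can change the effective damping considerably [10]. We know of no controlled result for the LLB coefficients with short-range exchange.

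Projection methods [11] and slow-driving theory [12] express such coefficients through many-body time correlation functions, which cannot in general be calculated. The purpose of this article is to show that for a Heisenberg magnet they are controlled by static one-site averages. We use two known devices, the balance of relative entropy [13] and the bound on a current by the entropy production [14]. The new element is their combination with the vanishing of the total exchange torque. In an ordered magnet the transverse relaxation flow is nearly a rigid rotation, so that correlations can hardly affect it.

In Sec. II an LLB equation with a bounded remainder is obtained for arbitrary motions. In Sec. III the slow LLB equation is derived, and its coefficients are bounded and evaluated in limiting cases. In Sec. IV ferromagnets of arbitrarily large size are considered. Section V discusses what remains open.

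## II. The many-spin Fokker-Planck and LLB equations

The gyromagnetic ratio, the atomic moment, and $k_B$ are set to one, and $\beta=1/T$. Consider $N$ unit vectors $\mathbf s_i$ with

$$
\mathcal H=\mathcal H_{\rm ex}-\mathbf H\cdot\mathbf S,\qquad
\mathcal H_{\rm ex}=-\frac12\sum_{i\ne j}J_{ij}\,\mathbf s_i\cdot\mathbf s_j,\qquad
\mathbf S=\sum_i\mathbf s_i. \tag{2.1}
$$

Until Sec. IV the couplings $J_{ij}=J_{ji}$ have any sign and range, and $J_0=\max_i\sum_j|J_{ij}|$. The dynamics is that of Ref. [2],

$$
\dot{\mathbf s}_i=\mathbf s_i\times(\mathbf H_i+\boldsymbol\zeta_i)-\lambda\,\mathbf s_i\times(\mathbf s_i\times\mathbf H_i),\qquad
\mathbf H_i=\mathbf H+\sum_jJ_{ij}\mathbf s_j, \tag{2.2}
$$

where the components of $\boldsymbol\zeta_i$ are independent Stratonovich white noises of intensity $2\lambda T$. We allow any $\lambda>0$. With $\nabla_i$ the gradient on the $i$th sphere, the FPE for the full distribution function is

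$$
\partial_tf+\sum_i\nabla_i\cdot\big[f\,(\mathbf s_i\times\mathbf F_i+\lambda\mathbf F_i)\big]=0,\qquad
\mathbf F_i=-\nabla_i(\mathcal H+T\ln f). \tag{2.3}
$$

We take $\mathbf H(t)$ smooth and $f$ initially smooth and positive. It then remains so.

A bar denotes the combined thermal and site average, $\overline X=N^{-1}\sum_i\langle X_i\rangle$. Let $P_i\mathbf u=\mathbf u-\mathbf s_i(\mathbf s_i\cdot\mathbf u)=\nabla_i(\mathbf u\cdot\mathbf S)$, and define $\mathbf m=\overline{\mathbf s}$ and the matrix $\hat q=\overline P$.

The operator $\sum_i\mathbf s_i\times\nabla_i$ generates uniform rotations. It annihilates $\mathcal H_{\rm ex}$, and its action on $f$ integrates to zero. Hence

$$
\overline{\mathbf s\times\mathbf F}=\mathbf m\times\mathbf H,\qquad
\dot{\mathbf m}=\mathbf m\times\mathbf H+\lambda\overline{\mathbf F}. \tag{2.4}
$$

For $\Phi=\langle\mathcal H_{\rm ex}+T\ln f\rangle/N$, integration by parts gives

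$$
\dot\Phi=\overline{(P\mathbf H-\mathbf F)\cdot(\mathbf s\times\mathbf F+\lambda\mathbf F)}
=\mathbf H\cdot\dot{\mathbf m}-\lambda\overline{F^2}.
$$

We compare $f$ with the exact Gibbs distribution $f_{\mathbf h}=\mathcal Z^{-1}e^{-\beta(\mathcal H_{\rm ex}-\mathbf h\cdot\mathbf S)}$ in an auxiliary field $\mathbf h(t)$, whose polarization is $\mathbf m_0(\mathbf h)$. The relative entropy

$$
I_{\mathbf h}=\frac TN\Big\langle\ln\frac f{f_{\mathbf h}}\Big\rangle
=\Phi-\mathbf h\cdot\mathbf m+\frac TN\ln\mathcal Z\ \ge0 \tag{2.5}
$$

satisfies

$$
\dot I_{\mathbf h}=(\mathbf H-\mathbf h)\cdot\dot{\mathbf m}-\lambda\overline{F^2}
-\dot{\mathbf h}\cdot[\mathbf m-\mathbf m_0(\mathbf h)]. \tag{2.6}
$$

There are two useful choices of $\mathbf h\parallel\mathbf m$ for which the last term vanishes.

(i) The field is determined by $\mathbf m_0(\mathbf h)=\mathbf m$, which has a unique solution because $\ln\mathcal Z$ is strictly convex. Then $\mathbf H_{\rm eff}\equiv\mathbf H-\mathbf h(\mathbf m)$ is minus the gradient of the exact free energy per spin, regarded as a function of $\mathbf m$.

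(ii) The field points along $\mathbf m\neq0$ and has a constant length. This choice is used in Sec. IV.

In either case put $\mathbf a=\mathbf H-\mathbf h$ and split the force as

$$
\mathbf F_i=P_i\mathbf a+\mathbf U_i,\qquad
\mathbf U_i=-T\nabla_i\ln(f/f_{\mathbf h}),\qquad
\mathbf r=\overline{\mathbf U}.
$$

Since $\mathbf m\times\mathbf H=\mathbf m\times\mathbf a$, Eqs. (2.4) and (2.6) become

$$
\overline{\mathbf s\times\mathbf U}=0,\qquad
\dot{\mathbf m}=\mathbf m\times\mathbf a+\lambda(\hat q\mathbf a+\mathbf r),\qquad
\dot I_{\mathbf h}=-\lambda\big(\mathbf a\cdot\mathbf r+\overline{U^2}\big). \tag{2.7}
$$

For independent spins, replacing $f$ by $f_{\mathbf h}$ with choice (i) gives $\mathbf r=0$ and the LLB equation of Ref. [1]. Our task is to bound $\mathbf r$.

By the first of Eqs. (2.7), $\mathbf u\cdot\mathbf r=\overline{\mathbf U\cdot(P\mathbf u+\mathbf c\times\mathbf s)}$ for any constant vectors $\mathbf u$ and $\mathbf c$. The Schwarz inequality yields

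$$
(\mathbf u\cdot\mathbf r)^2\le\overline{U^2}\,
\big[\mathbf u\cdot\hat q\mathbf u+\mathbf c\cdot\hat q\mathbf c+2\mathbf c\cdot(\mathbf m\times\mathbf u)\big]. \tag{2.8}
$$

The minimum of the bracket over $\mathbf c$ defines a symmetric matrix $\hat G$:

$$
\mathbf u\cdot\hat G\mathbf u=\mathbf u\cdot\hat q\mathbf u-(\mathbf m\times\mathbf u)\cdot\hat q^{-1}(\mathbf m\times\mathbf u). \tag{2.9}
$$

It is positive definite, because $P\mathbf u+\mathbf c\times\mathbf s$ vanishes identically only for $\mathbf u=\mathbf c=0$. Taking $\mathbf u=\hat G^{-1}\mathbf r$ gives $\overline{U^2}\ge\mathbf r\cdot\hat G^{-1}\mathbf r$. We insert this in the last of Eqs. (2.7), complete the square with $\mathbf R=\mathbf r+\hat G\mathbf a/2$, and integrate using $I_{\mathbf h}(t)\ge0$. The result is

$$
\dot{\mathbf m}=\mathbf m\times\mathbf a+\lambda\big(\hat q-\tfrac12\hat G\big)\mathbf a+\lambda\mathbf R, \tag{2.10}
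$$

$$
\int_0^t\mathbf R\cdot\hat G^{-1}\mathbf R\,dt'\le\frac14\int_0^t\mathbf a\cdot\hat G\mathbf a\,dt'+\frac{I_{\mathbf h}(0)}\lambda. \tag{2.11}
$$

*Equations (2.10) and (2.11) hold for all $N$, $T$, $\lambda$, $J_{ij}$, and $\mathbf H(t)$.* They remain true if $\hat G$ is replaced by any larger matrix. With choice (i), $I_{\mathbf h}(0)=0$ whenever the system starts from equilibrium in some field.

The matrices still contain the instantaneous one-site second moments. In a Gibbs state magnetized along $z$ their longitudinal (1) and transverse (2) eigenvalues are

$$
q_1=G_1=1-\overline{s_z^2},\qquad q_2=1-\overline{s_x^2},\qquad G_2=q_2-\frac{m^2}{q_2}. \tag{2.12}
$$

From $|\mathbf s|=1$ and axial symmetry,

$$
q_2=m+\frac\delta2,\qquad G_2\le\delta,\qquad \delta\equiv\overline{(1-s_z)^2}. \tag{2.13}
$$

Thus the thermal correction to the transverse damping is of first order in $1-s_z$, whereas its uncertainty is of second order.

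## III. The "slow" LLB equation for interacting spins

In this section averages refer to the Gibbs distribution $f_0=f_{\mathbf H}$, and $\|\varphi\|^2=\langle|\varphi|^2\rangle$. For $f=f_0(1+Q)$ the FPE reads $\partial_tf=-f_0KQ$, where

$$
K=\lambda D+A,\qquad
D=\sum_i(\nabla_i\mathcal H\cdot\nabla_i-T\nabla_i^2),\qquad
A=\sum_i(\mathbf s_i\times\mathbf H_i)\cdot\nabla_i. \tag{3.1}
$$

Integration by parts gives

$$
\langle\varphi K\psi\rangle=NT\,\overline{\nabla\varphi\cdot(\lambda\nabla\psi+\mathbf s\times\nabla\psi)}. \tag{3.2}
$$

Hence $A$ is antisymmetric and $D$ is symmetric. The configuration space is compact and connected, so that $D\ge\Gamma_D>0$ on functions of zero mean, and $K$ is invertible on them.

Let $\mathbf H$ depend on $\varepsilon t$ and be bounded together with its first two derivatives in this variable. With $\delta\mathbf S=\mathbf S-\langle\mathbf S\rangle$ one has $\partial_tf_0=\beta f_0\,\dot{\mathbf H}\cdot\delta\mathbf S$. We therefore put

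$$
Q=Q_1+\rho,\qquad Q_1=-\beta K^{-1}(\dot{\mathbf H}\cdot\delta\mathbf S).
$$

The remainder has zero mean and obeys $\partial_t(f_0\rho)=-f_0K\rho-\partial_t(f_0Q_1)$, whose last term is $O(\varepsilon^2)$. It follows that

$$
\frac d{dt}\|\rho\|^2\le-2\big(\lambda\Gamma_D-\beta N|\dot{\mathbf H}|\big)\|\rho\|^2+{\rm const}\cdot\varepsilon^2\|\rho\|. \tag{3.3}
$$

For a given system and small $\varepsilon$, this gives $\|\rho\|=O(\varepsilon^2)$ apart from an exponentially decaying transient. Both $\mathbf m-\mathbf m_0=\langle\mathbf SQ\rangle/N$ and $\dot{\mathbf m}=-\langle(K^\dagger\mathbf S)Q\rangle/N$ are bounded functionals of $Q$. Up to $O(\varepsilon^2)$, therefore, $\mathbf m-\mathbf m_0=-\hat Y\dot{\mathbf H}$ and $\dot{\mathbf m}=\hat\chi\dot{\mathbf H}$, where

$$
\chi_{\mu\nu}=\frac\beta N\langle\delta S_\mu\delta S_\nu\rangle,\qquad
Y_{\mu\nu}=\frac\beta N\langle\delta S_\mu K^{-1}\delta S_\nu\rangle. \tag{3.4}
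$$

The symmetric part of $\hat Y$ is positive definite by Eq. (3.2). To the same accuracy $\mathbf H_{\rm eff}=-\hat\chi^{-1}(\mathbf m-\mathbf m_0)$, and elimination of $\dot{\mathbf H}$ gives

$$
\dot{\mathbf m}=\hat L\mathbf H_{\rm eff}+O(\varepsilon^2),\qquad\hat L=\hat\chi\hat Y^{-1}\hat\chi. \tag{3.5}
$$

Isotropy was not used in this derivation. If $\mathbf S$ is replaced by the set of all $\mathbf s_i$, it gives $\dot{\mathbf m}_i=\sum_j\hat L_{ij}\mathbf H_{{\rm eff},j}+O(\varepsilon^2)$ for any anisotropy and site-dependent fields.

For the model (2.1), $\hat L$ commutes with rotations about the field. It may be evaluated at $\mathbf h(\mathbf m)=\mathbf H+O(\varepsilon)$. We thus arrive at the slow LLB equation

$$
\dot{\mathbf m}=g\,\mathbf m\times\mathbf H_{\rm eff}
+\lambda_1\frac{(\mathbf m\cdot\mathbf H_{\rm eff})\mathbf m}{m^2}
-\lambda_2\frac{\mathbf m\times(\mathbf m\times\mathbf H_{\rm eff})}{m^2}+O(\varepsilon^2). \tag{3.6}
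$$

Here $g$ renormalizes the gyromagnetic ratio. The integral longitudinal relaxation time is $\tau_{\rm int}=Y_{zz}/\chi_{zz}=\chi_{zz}/\lambda_1$.

We now turn to the coefficients. Let $\Pi$ project onto functions orthogonal to $1$ and $\mathbf S$, and put $K'=\Pi K\Pi$ and $\mathbf b=\Pi D\mathbf S$. Because $A\mathbf S=\mathbf S\times\mathbf H$, the operator $A$ commutes with $\Pi$. Decompose $\psi=-TQ_1$ as $\psi=\mathbf a\cdot\delta\mathbf S+w$ with $w=\Pi\psi$, so that $\mathbf a=\mathbf H_{\rm eff}$ to first order. Integration by parts gives the counterpart of Eq. (2.7),

$$
\overline{\mathbf s\times\nabla w}=-\frac\beta N\langle w\mathbf S\rangle\times\mathbf H=0,\qquad
\mathbf r\equiv\overline{\nabla w}=\frac\beta N\langle\mathbf bw\rangle. \tag{3.7}
$$

By Eq. (3.2),

$$
\hat L\mathbf a=\frac\beta N\langle\mathbf SK\psi\rangle=\mathbf m\times\mathbf a+\lambda(\hat q\mathbf a+\mathbf r).
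$$

The condition $\Pi K\psi=0$ is the case $\omega=0$ of

$$
(K'-i\omega)w=-\lambda\,\mathbf a\cdot\mathbf b. \tag{3.8}
$$

At $\omega\ne0$ the same formulas describe the exact linear response to a field $\delta\mathbf H\propto e^{-i\omega t}$. In that problem $\psi=\delta\mathbf H\cdot\delta\mathbf S-TQ$ and $\partial_tQ=\beta K\psi$, and applying $\Pi$ gives Eq. (3.8).

For $\mathbf a$ equal to $\mathbf e_1=\mathbf e_z$ or $\mathbf e_2=(\mathbf e_x-i\mathbf e_y)/\sqrt2$, symmetry gives $\mathbf r=-\sigma_j\mathbf e_j$. Since $\mathbf e_z\times\mathbf e_2=i\mathbf e_2$,

$$
\lambda_1=\lambda(q_1-\sigma_1),\qquad \lambda_2+i(g-1)m=\lambda(q_2-\sigma_2), \tag{3.9}
$$

$$
\sigma_j(\omega)=\frac{\lambda\beta}N\big\langle b_j^*(K'-i\omega)^{-1}b_j\big\rangle,\qquad b_j=\mathbf e_j\cdot\mathbf b. \tag{3.10}
$$

Multiplying Eq. (3.8) by $w^*$, averaging, and taking the real part, one finds $\overline{|\nabla w|^2}={\rm Re}\,\sigma_j$. Equation (3.7) allows us to apply the Schwarz inequality (2.8) with $\mathbf U=\nabla w$ and $\mathbf u=\mathbf e_j^*$. This gives

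$$
|\sigma_j(\omega)|^2\le G_j\,{\rm Re}\,\sigma_j(\omega), \tag{3.11}
$$

so that at every frequency $\sigma_j$ lies in the disk with diameter $[0,G_j]$. (A similar geometry is known for Hall conductors [15].) *For all $N$, $T$, $\lambda$, and $J_{ij}$, the coefficients of Eq. (3.6) therefore satisfy*

$$
0<\lambda_1\le\lambda q_1,\qquad
\lambda\frac{m^2}{q_2}\le\lambda_2\le\lambda q_2,\qquad
m^2(g-1)^2\le(\lambda q_2-\lambda_2)\Big(\lambda_2-\lambda\frac{m^2}{q_2}\Big). \tag{3.12}
$$

In the weak-coupling limit considered in Ref. [2], the transverse coefficient can be found exactly, with no ergodic hypothesis. Fix the system and take $\omega=0$ and $\mathbf a=\mathbf e_2$. The function $w$ has zero mean, and $\overline{|\nabla w|^2}\le G_2$ for all $\lambda$. Any sequence $\lambda\to0$ thus has a subsequence along which $w$ converges, weakly together with its gradient, to some $w_0$. Testing Eq. (3.8) against smooth functions shows that $Aw_0=0$.

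Write $A=A_{\rm ex}+HA_z$, where $A_z=\sum_i(\mathbf s_i\times\mathbf e_z)\cdot\nabla_i$. This operator commutes with $K'$, and $A_zb_2=ib_2$. Hence $A_zw_0=iw_0$, and

$$
A_{\rm ex}w_0=-iHw_0.
$$

Now $A_{\rm ex}$ is also antisymmetric with respect to the uniform measure on the spheres, and neither the operator nor this measure depends on $H$. Eigenfunctions with different eigenvalues are orthogonal in a separable space, so there are at most countably many eigenvalues. For every other $H$ we have $w_0=0$, and Eq. (3.7) gives $\sigma_2\to0$. *For any finite system, any $T$, and all but countably many $H$,*

$$
\lambda_2=\lambda\big(1-\overline{s_x^2}\big)+o(\lambda),\qquad g=1+o(\lambda). \tag{3.13}
$$

For independent spins $\overline{s_x^2}=m/\xi$ with $\xi=H/T$. The transverse rate is then $\lambda_2H/m=\lambda T(\xi/m-1)$, and Eq. (3.6) reduces to the slow equation of Ref. [2].

There is also a size-independent estimate at weak coupling. Equation (3.10) can be written as $\sigma_j=\lambda\int_0^\infty e^{i\omega t}k_j(t)\,dt$, with $k_j(t)=(\beta/N)\langle b_j^*e^{-K't}b_j\rangle$. Since ${\rm Re}\,\sigma_j\ge0$, Fourier inversion gives $\int{\rm Re}\,\sigma_j\,d\omega=\pi\lambda k_j(0)$. To bound $k_j(0)$ we use Bochner's identity on the product of unit spheres [16],

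$$
\|D\varphi\|^2=T^2\big\langle|{\rm Hess}\,\varphi|^2+|\nabla\varphi|^2\big\rangle
+T\big\langle{\rm Hess}\,\mathcal H(\nabla\varphi,\nabla\varphi)\big\rangle, \tag{3.14}
$$

where the squares are summed over sites. For tangent vectors $\mathbf v_i$,

$$
{\rm Hess}\,\mathcal H(v,v)=\sum_i(\mathbf s_i\cdot\mathbf H_i)v_i^2-\sum_{i\ne j}J_{ij}\mathbf v_i\cdot\mathbf v_j,
$$

so that this Hessian has norm at most $H_*\equiv2J_0+H$. For $\varphi=S_\mu$ the first bracket in Eq. (3.14) is $\sum_i(1+s_{i\mu}^2)\le2N$. Thus $k_j(0)\le2T+H_*$, and Eq. (3.11) gives

$$
\int_{-\infty}^\infty|\sigma_j(\omega)|^2d\omega\le\pi\lambda G_j(2T+H_*). \tag{3.15}
$$

In mean square over frequency, the coefficients $\lambda q_j$ therefore become exact as $\lambda\to0$, uniformly in $N$ and even at $T_C$. This does not fix the value at an individual frequency. For instance, $\sigma_1(0)$ stays finite already for one spin [2].

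Finally, let $x=H_*/T<1$. Applied to eigenfunctions of $D$, Eq. (3.14) gives $(1-x){\rm Var}\,\varphi\le\langle|\nabla\varphi|^2\rangle$. For a unit vector $\mathbf u$ one has $\mathbf u\cdot\mathbf b=-\Pi\sum_i\mathbf u\cdot P_i\mathbf H_i$. The gradient of this sum on site $l$ is at most $J_0+|\mathbf H_l|\le H_*$ in magnitude. Hence $\|b_j\|^2\le NH_*^2/(1-x)$, while $\|w\|^2\le N\,{\rm Re}\,\sigma_j/(1-x)$. Equation (3.7) now gives

$$
|\sigma_j|\le\frac{x^2}{(1-x)^2}. \tag{3.16}
$$

The Bloch limit $\lambda_{1,2}\to2\lambda/3$ is thus approached uniformly in $N$.

## IV. LLB equation for bulk ferromagnets

From now on $J_{ij}\ge0$. The bounds (3.12) do not contain $N$, but the error term of Eq. (3.6) does. We first show that for a rotating field a closed equation holds with an error bound independent of $N$, at every temperature.

Let the system start from equilibrium. Let $\mathbf H$ have a constant length $H>0$ and turn along any path with angular speed $\Omega(t)$. Putting $\mathbf h=\mathbf H$ in Eq. (2.6) and using $|\mathbf m\times\mathbf H|^2\le\overline{F^2}$, which follows from Eq. (2.4), one finds

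$$
\dot I_{\mathbf H}\le\Omega\big(\overline{F^2}\big)^{1/2}-\lambda\overline{F^2}\le\frac{\Omega^2}{4\lambda}.
$$

During a process of duration $t_0$, therefore,

$$
\beta I_{\mathbf H}\le\eta\equiv\frac1{4\lambda T}\int_0^{t_0}\Omega^2dt. \tag{4.1}
$$

For a given path traversed more and more slowly, $\eta\propto1/t_0$. It is shown in the Appendix that Eq. (4.1) implies

$$
|\mathbf m-\mathbf m_0|+\|\hat q-\hat q_0\|\le C\sqrt\eta,\qquad m_0\ge1/C. \tag{4.2}
$$

The subscript 0 marks equilibrium values in the field $\mathbf H(t)$. Here and below $C$ depends only on $H/T$, and $q_2$, $G_2$ denote the equilibrium values (2.12).

For $\eta$ below a threshold depending only on $H/T$, the angle $\theta$ between $\mathbf m$ and $\mathbf H$ is at most $C\sqrt\eta$. We apply Eqs. (2.10) and (2.11) with choice (ii), $\mathbf h=H\mathbf m/m$, for which $I_{\mathbf h}(0)=0$. The part of $\mathbf a$ perpendicular to $\mathbf m$ is $\mathbf H_\perp=-\mathbf m\times(\mathbf m\times\mathbf H)/m^2$, and its parallel part has length $H_\perp\tan(\theta/2)$.

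In place of $\hat G$ we use the larger matrix $\hat G'$ obtained by putting $\mathbf c=-\mathbf m_0\times\mathbf u/q_2$ in Eq. (2.8). It coincides with $\hat G$ in equilibrium. Since $|\mathbf c|\le|\mathbf u|$, Eq. (4.2) gives $\|\hat G'-\hat G_0\|\le C\sqrt\eta$. Consequently

$$
\mathbf a\cdot\hat G'\mathbf a\le(G_2+C\sqrt\eta)H_\perp^2,\qquad
R_\perp^2\le(G_2+C\sqrt\eta)\,\mathbf R\cdot\hat G'^{-1}\mathbf R.
$$

The perpendicular part of $(\hat q-\hat G'/2)\mathbf a$ differs from $(q_2-G_2/2)\mathbf H_\perp$ by at most $C\sqrt\eta\,H_\perp$. Collecting terms, we obtain

$$
(\dot{\mathbf m})_\perp=\mathbf m\times\mathbf H
-\frac\lambda2\Big(q_2+\frac{m_0^2}{q_2}\Big)\frac{\mathbf m\times(\mathbf m\times\mathbf H)}{m^2}+\lambda\mathbf R', \tag{4.3}
$$

$$
\Big(\int_0^{t_0}R'^2dt\Big)^{1/2}\le\Big(\frac{G_2}2+C\sqrt\eta\Big)\Big(\int_0^{t_0}H_\perp^2dt\Big)^{1/2}. \tag{4.4}
$$

*These relations hold for every ferromagnet (2.1), uniformly in its size and couplings.* For $\eta\to0$ the relative error of the damping term is at most $(q_2^2-m_0^2)/(q_2^2+m_0^2)$. No assumption about the relaxation spectrum has been made.

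We now specialize to nearest-neighbor exchange $J=J_0/2d$ on a periodic hypercubic lattice of even side, with $d\ge3$. Let $E_{\mathbf k}=2J\sum_\nu(1-\cos k_\nu)$, and normalize Fourier components by $N^{-1/2}$. Two static results are needed. The first is

$$
\frac{Tm^2}{H+E_{\mathbf k}}\le\langle|s^x_{\mathbf k}|^2\rangle\le\frac TH. \tag{4.5}
$$

The lower bound is Mermin's inequality [17]. The upper one follows from $\langle s_{ix}s_{jx}\rangle\ge0$ and $\langle S_x^2\rangle=NTm/H$ (see the Appendix). The second is Gaussian domination [18], which holds in any uniform field: for real $v_i$ with $\sum_iv_i=0$ and each component $\mu$,

$$
\Big\langle\exp\sum_iv_is_{i\mu}\Big\rangle\le\exp\Big(\frac T2\sum_{\mathbf k\ne0}\frac{|v_{\mathbf k}|^2}{E_{\mathbf k}}\Big). \tag{4.6}
$$

Let $N\to\infty$ at fixed $H>0$. The following estimates apply to all limit points. By Eq. (A1), $\mathbf S/N$ does not fluctuate in this limit. Taking $v_i=v(\delta_{il}-1/N)$, we find for $\mathbf X=\mathbf s_l-\mathbf m$

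$$
\langle e^{vX_\mu}\rangle\le e^{\vartheta v^2/2},\qquad
\vartheta=\frac{WT}{J_0},\qquad
W=\int\frac{d^dk}{(2\pi)^d}\frac{J_0}{E_{\mathbf k}}.
$$

This implies $\langle X_\mu^2\rangle\le\vartheta$. It also bounds the probability of $|X_\mu|>y$ by $2e^{-y^2/2\vartheta}$, whence $\langle X_\mu^4\rangle\le16\vartheta^2$. Now $\langle X^2\rangle=1-m^2$ and $X^2\ge2m(1-s_{lz})$. For $\vartheta<1/3$ it follows that

$$
m^2\ge1-3\vartheta,\qquad\delta\le\frac{36\vartheta^2}{1-3\vartheta}. \tag{4.7}
$$

Equations (2.13) and (3.12) give $|\lambda_2/\lambda-m|\le\delta/2$ and $m|g-1|\le\lambda\delta/2$. *For every $\lambda$ and $H>0$, the Gilbert parameter $\alpha_2=\lambda_2/m$ and the gyromagnetic factor thus have no term linear in temperature:*

$$
\alpha_2=\lambda[1+O(\vartheta^2)],\qquad g=1+O(\lambda\vartheta^2). \tag{4.8}
$$

For $H\to0^+$, summing the lower bound (4.5) over $\mathbf k$ gives $(1-3\vartheta)\vartheta\le\overline{s_x^2}\le\vartheta$. Since $q_2-\delta\le\lambda_2/\lambda\le q_2$,

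$$
\lambda_2=\lambda\Big[1-W\frac T{J_0}+O\Big(\frac{T^2}{J_0^2}\Big)\Big]. \tag{4.9}
$$

For the simple cubic lattice $W\approx1.516$. The thermal correction is thus about 52% larger than its mean-field value.

It remains to consider longitudinal relaxation. Fix $H_0>0$, let $p$ be the fraction of wave vectors with $E_{\mathbf k}\le H_0$, and put

$$
\varphi=\sum_{E_{\mathbf k}\le H_0}|s^x_{\mathbf k}|^2.
$$

This is the quadratic form of a projector, so that $|\nabla\varphi|^2\le4\varphi$. For $\psi=K^{-1}\delta S_z$ one has $T\partial_H\langle\varphi\rangle=\langle\varphi K\psi\rangle$ and $\lambda\langle|\nabla\psi|^2\rangle=NY_{zz}$. The Schwarz inequality in Eq. (3.2) gives

$$
\Big|\frac\partial{\partial H}\sqrt{\langle\varphi\rangle/N}\Big|
\le\sqrt{\frac{1+\lambda^2}\lambda\,Y_{zz}}
\le\sqrt{1+\lambda^2}\;\tau_{\rm int}, \tag{4.10}
$$

where the last step uses $Y_{zz}=\lambda_1\tau_{\rm int}^2$ and $\lambda_1\le\lambda$.

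Choose $0<m_*\le m(H_0)$ and $H_1=8H_0/m_*^2$. By Eq. (4.5), $\langle\varphi\rangle/N$ is at least $pTm_*^2/2H_0$ in the field $H_0$, and at most a quarter of that in the field $H_1$. Integration of Eq. (4.10) yields

$$
\frac1{H_1-H_0}\int_{H_0}^{H_1}\tau_{\rm int}\,dH\ \ge\ \frac{m_*^3}{(8H_0)^{3/2}}\sqrt{\frac{pT}{1+\lambda^2}}. \tag{4.11}
$$

For $N\to\infty$, $m_*$ can be any positive number below the spontaneous magnetization. Since $E_{\mathbf k}\le Jk^2$, one has $p\ge{\rm const}\cdot(H_0/J)^{d/2}$ for small $H_0$. *At every temperature with a nonzero spontaneous magnetization, and for every $\lambda$, the average (4.11) therefore diverges at least as $H_0^{-(6-d)/4}$ for $d=3,4,5$.* In the MFA, by contrast, $\tau_{\rm int}$ has a finite limit as $H\to0$.

The cause is the slow relaxation of long spin waves. Dynamic Goldstone singularities of this kind were predicted by field-theoretical methods for soft-spin models [19], and Ref. [20] gave a rigorous static counterpart. Equation (4.11) establishes the dynamic effect for Eq. (2.2) without any expansion.

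## V. Discussion

The slow LLB equation of Ref. [2] has been freed from both of its approximations, the molecular field and weak coupling to the bath. Its form survives, with the exact free energy and a renormalized gyromagnetic ratio. The transverse coefficient is bounded by Eq. (3.12) in general, and is given by Eq. (3.13) at weak coupling and by Eq. (4.9) at low temperatures. These formulas need only $m$ and $\overline{s_z^2}$, which can be taken from the equilibrium calculation that supplies the equation of state. For the longitudinal term, Eq. (4.11) shows that no field-independent rate can be correct in an isotropic three-dimensional ferromagnet below $T_C$.

The order of limits should be kept in mind. Equations (3.6) and (3.13) are asymptotic statements at fixed $N$. The estimates (2.11), (3.12), (3.15), (3.16), (4.4), and (4.11) hold for any $N$. We have not proved that the limits $\lambda\to0$ and $N\to\infty$ commute at exactly zero frequency. This matters near $T_C$, where $m$ is small and the lower bound in Eq. (3.12) is weak.

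Two further problems remain open. There is no closed expression for $\lambda_1$, and the exponent in Eq. (4.11) is probably not optimal, since noninteracting spin waves suggest $\tau_{\rm int}\propto1/H$ for $d=3$. Also, although Eq. (3.5) extends to anisotropic and inhomogeneous magnets, the bounds on its coefficients rely on the vanishing of the total internal torque. Their application to domain walls would require separate estimates of the anisotropy torque and of the exchange spin current.

## Appendix: Control of one-site moments by the relative entropy

Here Eq. (4.2) is proved. Averages refer to equilibrium in the reduced field $\xi=H/T>0$ along $z$, with $J_{ij}\ge0$. We use three known results.

1. For Ising and plane-rotator ferromagnets in nonnegative fields, the averages and covariances of the terms entering $-\mathcal H$ are nonnegative, as are all Ising spin correlations (Griffiths and Ginibre [21]).
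2. If a density on a cube has $\partial_i\partial_j\ln(\text{density})\ge0$ for $i\ne j$, increasing functions are positively correlated (FKG [22]).
3. The zeros of the partition function $\mathcal Z(\xi)$ of a classical Heisenberg ferromagnet are purely imaginary (Lee-Yang theorem [23]).

By the third result, $\mathcal Z(\xi)=\mathcal Z(0)\prod_n(1+\xi^2/z_n^2)$ with real $z_n$, so that $(\ln\mathcal Z)''\le(\ln\mathcal Z)'/\xi$. Together with the fact that $\mathcal Z$ depends only on the length of the field, this gives

$$
{\rm Var}\,S_z\le\frac{Nm_0}\xi=\langle S_x^2\rangle. \tag{A1}
$$

For any function $X$, Jensen's inequality gives

$$
v\big(\langle X\rangle_f-\langle X\rangle\big)\le N\beta I_{\mathbf H}+\ln\big\langle e^{v(X-\langle X\rangle)}\big\rangle.
$$

It is therefore enough to prove

$$
\ln\big\langle e^{v(X-\langle X\rangle)}\big\rangle\le CNv^2,\qquad|v|\le v_0(\xi), \tag{A2}
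$$

when $X$ is $S_z$, $S_x$, $\sum s_{ix}s_{iy}$, $\sum s_{ix}s_{iz}$, or $\sum s_{iz}^2$. With arbitrary orientation of the transverse axes, these determine $\mathbf m$ and $\hat q$. The choice $v=\pm\sqrt\eta$ then gives the first part of Eq. (4.2), which is trivial for $\eta>v_0^2$.

For $X=S_z$, Eq. (A2) follows from Eq. (A1) with $v_0=\xi/2$.

Next let $X=\sum_is_{ix}u_i$, with $u_i=1$, $s_{iy}$, or $s_{iz}$. At fixed $|s_{ix}|$, $s_{iy}$, and $s_{iz}$, the signs of $s_{ix}$ form an Ising ferromagnet in zero field. In particular, $\langle X\rangle=0$ and $\langle s_{ix}s_{jx}\rangle\ge0$. Expanding the exponential and using $|u_i|\le1$ and the positivity of Ising correlations, one finds

$$
\langle e^{vX}\rangle\le\langle e^{|v|S_x}\rangle
=\frac{\mathcal Z(\sqrt{\xi^2+v^2})}{\mathcal Z(\xi)}\le e^{Nv^2/2\xi}. \tag{A3}
$$

For $X=\sum s_{iz}^2$ we use the decomposition into Ising and plane-rotator variables (cf. Ref. [24]). Write $s_{iz}=\nu_iy_i$ with $\nu_i=\pm1$ and $y_i\in[0,1]$. Consider the Gibbs distribution in a field $\xi'\ge\xi/2$, reweighted by $e^{vX}$. The density of the $y_i$ is proportional to $e^{vX}\mathcal Z_{\rm I}\mathcal Z_{\rm R}$. Here $\mathcal Z_{\rm I}$ is the Ising partition function with couplings $\beta J_{ij}y_iy_j$ and fields $\xi'y_i$, and $\mathcal Z_{\rm R}$ is the rotator partition function with couplings $\beta J_{ij}\sqrt{(1-y_i^2)(1-y_j^2)}$.

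By the first result, the mixed derivatives of $\ln\mathcal Z_{\rm I}$ and $\ln\mathcal Z_{\rm R}$ are nonnegative. In the rotator case the two negative derivatives of the square roots multiply. Thus the FKG inequality applies.

The mean of $S_z$ at fixed $y$ is $V=\sum_iy_i\langle\nu_i\rangle_{\rm I}$. The Griffiths inequalities give

$$
\frac{\partial V}{\partial y_i}\ge\langle\nu_i\rangle_{\rm I}\ge\tanh(\xi'y_i)\ge y_i\tanh\xi'\ge2cy_i,\qquad c=\tfrac12\tanh\frac\xi2. \tag{A4}
$$

Hence $X$ and $V-cX$ are both increasing, and ${\rm Cov}(X,S_z)\ge c\,{\rm Var}\,X$. For the reweighted mean $M(\xi',v)$ of $X$ this reads $\partial_{\xi'}M\ge c\,\partial_vM\ge0$. Integrating along lines $\xi'+v/c={\rm const}$, one finds that for $|v|\le c\xi/2$ the value $M(\xi,v)$ lies between $M(\xi,0)$ and $M(\xi+v/c,0)$.

At $v=0$ the same covariance inequality, the Schwarz inequality, and Eq. (A1) give

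$$
\partial_{\xi'}M={\rm Cov}(X,S_z)\le\frac{{\rm Var}\,S_z}c\le\frac{2N}{c\xi}.
$$

Therefore $|M(\xi,v)-M(\xi,0)|\le2N|v|/(c^2\xi)$, and integration over $v$ gives Eq. (A2).

Finally, Eq. (A1) and $\langle s_{ix}s_{jx}\rangle\ge0$ give $m_0\ge\xi\,\overline{s_x^2}$, while Eq. (A4) gives $m_0\ge\overline{s_z^2}\tanh\xi$. Since $2\overline{s_x^2}+\overline{s_z^2}=1$, we obtain $m_0\ge(2/\xi+\coth\xi)^{-1}$, which is the second part of Eq. (4.2).
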